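# Pettis's theorem for arbitrary targets, and automatic continuity modulo Haar null sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that every homomorphism with the Baire property from a Baire topological group to an arbitrary topological group is continuous, and that this property characterizes Baire groups. Banakh proved the continuity for ω-narrow Čech-complete domains and asked whether ω-narrowness can be dropped. We also prove that every Christensen measurable homomorphism from a Čech-complete group to an arbitrary topological group is continuous. This is a common generalization of the known theorems on Haar measurable and universally measurable homomorphisms. Finally, we extend the Haar measurable case to all non-null subgroups of σ-compact locally compact groups.

## 1. Introduction

Topological groups are Hausdorff. A *neighbourhood* in a group always means a neighbourhood of the identity $e$. A group is *ω-narrow* if it is covered by countably many left translates of each neighbourhood.

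Let $\Sigma$ be a σ-algebra on $X$. A map $h:X\to Y$ is *$\Sigma$-measurable* if preimages of open sets lie in $\Sigma$. We call $h$ *weakly $\Sigma$-measurable* if $\psi\circ h$ is $\Sigma$-measurable for every continuous $\psi:Y\to\mathbb R$. Equivalently, $h^{-1}(A)\in\Sigma$ for every $A$ in the σ-algebra $\mathrm{Ba}(Y)$ generated by the zero sets of $Y$. Measurable maps are weakly measurable.

We write BP for the σ-algebra of sets with the Baire property. A set is *universally measurable* if it is measurable for every Radon probability measure.

### Previous results

By a classical theorem of Pettis [13], a BP-measurable homomorphism from a Baire group to an ω-narrow group is continuous. Kleppner [8] proved that Haar measurable homomorphisms between locally compact groups are continuous. Kuznetsova [10] allowed arbitrary targets under Martin's Axiom. Noll [12] studied Souslin and Borel measurable homomorphisms without separability assumptions. Rosendal [14] solved Christensen's problem by proving that universally measurable homomorphisms between Polish groups are continuous.

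The strongest results known to me for arbitrary targets are those of Banakh [1]; see also the survey [15]. He proved that a homomorphism $h$ from $X$ to an arbitrary topological group is continuous in each of these cases:

1. $X$ is locally compact and $h$ is Haar measurable;
2. $X$ is Čech-complete and $h$ is universally measurable;
3. $X$ is ω-narrow and Čech-complete, and $h$ is BP-measurable;
4. $X$ is Čech-complete and the restriction of $h$ to every closed set is BP-measurable (for instance, $h$ is Borel).

He posed the problem of whether ω-narrowness can be removed from (3).

### New results

We solve this problem and remove Čech-completeness as well.

**Theorem A.** *For a topological group $X$ the following are equivalent.*

- *(i) $X$ is a Baire space.*
- *(ii) Every weakly BP-measurable homomorphism from $X$ to any topological group is continuous.*
- *(iii) Every BP-measurable homomorphism from $X$ to a discrete group is continuous.*

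*The equivalence also holds if $X$ is merely a group with a topology in which all left and right translations are continuous.*

Theorem A contains Pettis's theorem, (3) and (4), and its class of domains cannot be enlarged. In particular, every Borel homomorphism on a Baire group is continuous. This covers all pseudocompact groups and arbitrary products of Čech-complete groups.

For the second result we recall Christensen's null sets [4]. A subset of a topological group $X$ is *Haar null* if it lies in a universally measurable set $N$ for which there is a Radon probability measure $\nu$ with
$$\nu(aNb)=0\qquad\text{for all }a,b\in X.$$
We call $\nu$ a *witness* for $N$. A set is *Christensen measurable* if it is the union of a universally measurable set and a Haar null set. In a Čech-complete group these sets form a σ-algebra (Lemma 6).

Fischer and Słodkowski [5] introduced this notion for abelian Polish groups and proved automatic continuity in that setting. Brzdęk [3] proved it for abelian Polish domains and locally compact targets.

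**Theorem B.** *Every weakly Christensen measurable homomorphism from a Čech-complete group to any topological group is continuous.*

Theorem B contains (2). It also contains (1), because Haar measurable subsets of a locally compact group are Christensen measurable. The proof does not use the theorems of [1] or [14].

The third result needs no completeness or definability assumption. A σ-ideal $\mathcal I\subseteq\Sigma$ is *ccc* if every disjoint family in $\Sigma\setminus\mathcal I$ is countable. All our ideals are proper and closed under taking subsets.

**Theorem C.**

- *(a) Let $G$ be an abstract group, $\Sigma$ a left-invariant σ-algebra on $G$, and $\mathcal I\subseteq\Sigma$ a left-invariant ccc σ-ideal. Then every weakly $\Sigma$-measurable homomorphism from $G$ to a topological group has ω-narrow image.*
- *(b) Let $X$ be a subgroup of positive outer Haar measure in a σ-compact locally compact group, and let $\Sigma$ consist of the traces on $X$ of the Haar measurable sets. Then every weakly $\Sigma$-measurable homomorphism from $X$ to a topological group is continuous.*

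### Method and credits

The proofs in [1] rest on theorems about nonmeasurable unions of small sets. That approach cannot give Theorem A in ZFC unless measurable cardinals are inconsistent. Indeed, Frankiewicz and Kunen [7] (see also [9]) showed that the following statement is equiconsistent with a measurable cardinal: some Baire metric space has a partition into meager sets such that the union of every subfamily has the Baire property. If no Baire space has such a partition, Theorem A follows from the σ-discrete cover argument of [1] and Pettis's lemma. Our proof works whether or not these partitions exist.

We label the points of the target by ordinals and compare the labelling with its translates. Discontinuity then produces an infinite decreasing sequence of ordinals. A related use of well-foundedness connects the partitions above with precipitous ideals in [7, 9]. The measurability argument in Lemma 1 is Montgomery's [11].

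For Theorem B we also use Christensen's random products [4] and follow Rosendal's strategy [14, 15] of first proving a compactness property and then eliminating conjugations. Lemma 7 is a local form of a covering argument of Solecki and Uspenskij; see [15, §2].

We use the following standard facts.

- **Pseudometrics** [2, §3.3]. For every neighbourhood $U$ in a topological group there is a continuous right-invariant pseudometric $d$ with $\{y:d(y,e)<2\}\subseteq U$.
- **Banach category theorem.** If a set $N$ is covered by open sets $O_i$ and each $N\cap O_i$ is meager, then $N$ is meager.
- **Steinhaus–Weil theorem.** If $\lambda$ is a left Haar measure on a σ-compact locally compact group and $\lambda(E)>0$, then $\{g:\lambda(E\cap gE)>0\}$ is a neighbourhood.

## 2. Ordinal labellings

**Lemma 1.** *Let $U$ be a neighbourhood in a topological group $Y$. There is an ordinal-valued function $\varphi$ on $Y$ such that:*

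- *(a) if $a,y\in Y$ and $\varphi(ay)=\varphi(y)$, then $a\in U$;*
- *(b) for every $a\in Y$, the set $D_a=\{y:\varphi(ay)<\varphi(y)\}$ belongs to $\mathrm{Ba}(Y)$.*

*Proof.* Take a continuous right-invariant pseudometric $d$ with $\{y:d(y,e)<2\}\subseteq U$. Enumerate the open $d$-balls of radius $1$ as $(B_\alpha)_{\alpha<\kappa}$ and put
$$\varphi(y)=\min\{\alpha:y\in B_\alpha\}.$$
If $\varphi(ay)=\varphi(y)$, then $d(a,e)=d(ay,y)<2$. This proves (a).

For (b), fix $a$ and consider the continuous pseudometric $\rho(y,z)=d(y,z)+d(ay,az)$. The sets $B_\alpha$ and $O_\alpha=B_\alpha\cup a^{-1}B_\alpha$ are $\rho$-open. The least $\alpha$ with $y\in O_\alpha$ is $\min\{\varphi(y),\varphi(ay)\}$. Hence $y\in D_a$ exactly when $y\notin B_\alpha$ for this $\alpha$.

For $n\ge1$ put
$$F_{\alpha,n}=\{y:\rho(y,z)\ge 1/n\text{ for all }z\notin O_\alpha\}\setminus\Big(B_\alpha\cup\bigcup_{\beta<\alpha}O_\beta\Big).$$
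These sets are $\rho$-closed, and $D_a=\bigcup_n\bigcup_\alpha F_{\alpha,n}$.

If $\beta<\alpha$, then $F_{\alpha,n}$ misses $O_\beta$, so its points are at $\rho$-distance at least $1/n$ from those of $F_{\beta,n}$. Therefore $F_n=\bigcup_\alpha F_{\alpha,n}$ is $\rho$-closed. It is either empty or the zero set of the continuous function $\rho(\cdot,F_n)$. Thus $D_a=\bigcup_nF_n\in\mathrm{Ba}(Y)$. ∎

**Lemma 2.** *Let $L$ be a countable subgroup of a topological group $Y$, and let $U$ be a neighbourhood in $Y$. There is $A\in\mathrm{Ba}(Y)$ with $LA=Y$ and $AA^{-1}\cap L\subseteq U$.*

*Proof.* In the notation of Lemma 1, let $A=Y\setminus\bigcup_{a\in L}D_a$. This is the set of points $y$ at which $\varphi$ attains its minimum over $Ly$. Every coset $Ly$ contains such a point, so $LA=Y$. If $a\in L$ and $y,ay\in A$, then $\varphi(ay)=\varphi(y)$, so $a\in U$. ∎

## 3. Proofs of Theorems A and C

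Let $G$ be a group with a left-invariant σ-algebra $\Sigma$ and a left-invariant σ-ideal $\mathcal I\subseteq\Sigma$. Call the members of $\Sigma\setminus\mathcal I$ *positive*. In Lemma 3 and Proposition 4 we assume one of the following.

- *Category case:* $G$ is a Baire space, $\Sigma=\mathrm{BP}$, and $\mathcal I$ is the meager ideal.
- *ccc case:* $\mathcal I$ is ccc.

**Lemma 3.** *Let $\mathcal E\subseteq\Sigma$, and suppose that every positive set has positive intersection with some member of $\mathcal E$. Then there is a disjoint family of sets $(R_i)$, each contained in a member of $\mathcal E$, such that for every $N\subseteq G$,*
$$N\cap R_i\in\mathcal I\text{ for all }i\quad\Longrightarrow\quad N\in\mathcal I.\tag{3.1}$$

*Proof.* In the ccc case, take a maximal disjoint family of positive sets, each contained in a member of $\mathcal E$. It is countable. By maximality and the hypothesis, the complement of its union lies in $\mathcal I$. This gives (3.1).

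In the category case, take a maximal disjoint family of nonempty open sets $O_i$ such that $O_i\setminus E_i$ is meager for some $E_i\in\mathcal E$. Every nonempty open set $O$ is positive, so some member of $\mathcal E$ is comeager in a nonempty open subset of $O$. By maximality, $\bigcup_iO_i$ is therefore dense.

Put $R_i=O_i\cap E_i$. If every $N\cap R_i$ is meager, then so is every $N\cap O_i$. By the Banach category theorem, $N\cap\bigcup_iO_i$ is meager. The rest of $N$ is nowhere dense. ∎

**Proposition 4.** *Let $h:G\to Y$ be a weakly $\Sigma$-measurable homomorphism to a topological group, and let $U$ be a neighbourhood in $Y$. There is a positive set $B$ such that for every $g\in G$,*
$$B\cap gB\notin\mathcal I\quad\Longrightarrow\quad h(g)\in U.$$

*Proof.* Take $\varphi$ from Lemma 1 and put $f=\varphi\circ h$. For every $g\in G$,
$$E_g:=\{x:f(gx)<f(x)\}=h^{-1}(D_{h(g)})\in\Sigma.$$

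We claim that there is a positive set $B$ with $B\cap E_g\in\mathcal I$ for all $g\in G$. Suppose not. Lemma 3 gives disjoint sets $R_i\subseteq E_{g_i}$ satisfying (3.1). Define
$$T:\bigcup_iR_i\to G,\qquad T(x)=g_ix\quad\text{for }x\in R_i.$$
Then $f(Tx)<f(x)$ wherever $T$ is defined.

Put $N_0=G\setminus\bigcup_iR_i$ and $N_{k+1}=T^{-1}(N_k)$. By (3.1), $N_0\in\mathcal I$. If $N_k\in\mathcal I$, then
$$N_{k+1}\cap R_i\subseteq g_i^{-1}N_k\in\mathcal I$$
for every $i$, so $N_{k+1}\in\mathcal I$ by (3.1). Hence there is a point $x\notin\bigcup_kN_k$. All iterates $T^kx$ are defined, and
$$f(x)>f(Tx)>f(T^2x)>\cdots.$$
This is impossible for ordinals, so the claim holds.

Take $B$ as in the claim, and suppose that $B\cap gB\notin\mathcal I$. Then $B\cap g^{-1}B$ is positive, so it contains a point $x$ outside the set
$$(B\cap E_g)\cup g^{-1}(B\cap E_{g^{-1}})\in\mathcal I.$$
Since $x\notin E_g$, we have $f(gx)\ge f(x)$. Since $gx\notin E_{g^{-1}}$, we have $f(x)\ge f(gx)$. Thus $\varphi(h(g)h(x))=\varphi(h(x))$, and $h(g)\in U$ by Lemma 1(a). ∎

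**Proof of Theorem A.** Of the group operations of $X$, we use only the continuity of translations.

(i)⇒(ii). Let $h:X\to Y$ be a weakly BP-measurable homomorphism and $U$ a neighbourhood in $Y$. Take $B$ from Proposition 4, and a nonempty open set $O$ with $B\triangle O$ meager. If $g\in OO^{-1}$, then $O\cap gO$ is nonempty and open, so $B\cap gB$ is nonmeager. Hence $h(OO^{-1})\subseteq U$. Since $OO^{-1}$ is open and contains $e$, the map $h$ is continuous at $e$, and therefore everywhere.

(ii)⇒(iii) is immediate.

(iii)⇒(i). If $X$ is not Baire, it has a nonempty meager open subset. The translates of this set cover $X$, so $X$ is meager by the Banach category theorem. Then $X$ is not discrete, and every subset of $X$ has the Baire property. The identity map from $X$ to the same group with the discrete topology contradicts (iii). ∎

**Corollary (open mapping theorem).** *Let $p$ be a continuous homomorphism from a topological group $Y$ onto a Baire group $X$. If $p$ maps open sets to sets with the Baire property, then $p$ is open.*

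*Proof.* Apply Theorem A to the inverse of the induced bijection $Y/\ker p\to X$. ∎

**Proof of Theorem C.** (a) Given $h:G\to Y$ and a neighbourhood $U$ in $Y$, take $B$ from Proposition 4. Let $J\subseteq G$ be maximal such that $sB\cap tB\in\mathcal I$ for all distinct $s,t\in J$.

The set $J$ is countable. Otherwise we could list $\omega_1$ of these translates and remove from each its countably many predecessors, obtaining an uncountable disjoint family of positive sets.

By maximality, for each $g\in G$ there is $t\in J$ with $tB\cap gB\notin\mathcal I$. Then $h(t^{-1}g)\in U$. Thus $G=Jh^{-1}(U)$, and $h(G)$ is ω-narrow.

(b) Let $\lambda$ be a left Haar measure on the ambient group. Its outer measure restricts to a nonzero σ-finite measure on $\Sigma$, invariant under left translations by $X$. So (a) applies to $X$ and the ideal of null subsets of $X$.

Given $h:X\to Y$ and a neighbourhood $U$ in $Y$, choose a cozero neighbourhood $V$ with $VV^{-1}\subseteq U$. Put $Q=h^{-1}(V)\in\Sigma$. By (a), countably many left translates of $Q$ cover $X$, so $Q$ is not null.

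Intersect a measurable hull of $Q$ with a measurable set whose trace on $X$ is $Q$. We obtain a measurable set $E$ such that $E\cap X=Q$ and every measurable subset of $E$ of positive measure meets $Q$. By the Steinhaus–Weil theorem, $W=\{g:\lambda(E\cap gE)>0\}$ is a neighbourhood.

For $g\in W\cap X$, choose $x\in Q\cap gE$. Then $g^{-1}x\in E\cap X=Q$, so $g\in QQ^{-1}$ and $h(g)\in U$. ∎

## 4. Random products in Čech-complete groups

In this section and the next, $X$ is a Čech-complete group. Write $X=\bigcap_{n\ge0}\Omega_n$, where the $\Omega_n$ are open in a compact Hausdorff space $Z\supseteq X$.

Let $\mathcal P$ be the set of compactly supported Radon probability measures on $X$. For $\sigma,\tau\in\mathcal P$, the convolution $\sigma*\tau\in\mathcal P$ is the image of the Radon product under multiplication. Fubini's theorem for Radon products [6, §7.4] gives
$$(\sigma*\tau)(M)=\int\tau(x^{-1}M)\,d\sigma(x)=\int\sigma(My^{-1})\,d\tau(y)\tag{4.1}$$
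for Borel $M$. The formula extends to universally measurable $M$ by enclosing $M$ between Borel sets of equal $\sigma*\tau$-measure.

A witness for a universally measurable Haar null set can be chosen in $\mathcal P$, with support in any given open neighbourhood $W$. Indeed, any witness gives positive mass to a compact subset of some translate $xW$. Restrict it to this compact set, normalize, and translate by $x^{-1}$.

Consider sequences $(W_n,S_n)_{n\ge0}$, where $W_n$ is a symmetric open neighbourhood and $S_n$ is a compact set with $e\in S_n\subseteq W_n$. Put
$$P_0=\{e\},\qquad P_{n+1}=P_nS_n.$$
Call the sequence *admissible* if:

- (A1) $\mathrm{cl}_Z(P_nW_n)\subseteq\Omega_n$ for $n\ge0$;
- (A2) for $n\ge1$, the sets $W_n^2$, $S_{n-1}W_n$ and $pW_np^{-1}$ (for all $p\in P_n$) are contained in $W_{n-1}$.

Suppose the terms with index below $n$ have been chosen. By compactness of $P_n$ and $S_{n-1}$, every sufficiently small $W_n$ satisfies these conditions. We may then take any compact $S_n$ with $e\in S_n\subseteq W_n$. All admissible sequences below are built by this recursion.

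**Lemma 5.** *Let $(W_n,S_n)$ be admissible.*

*(a) The set $K=\bigcap_nW_n$ is a compact subgroup, and $\bigcap_nW_nD=KD$ for every compact $D\subseteq X$.*

*(b) Let $\nu_n\in\mathcal P$ be supported in $S_n$. There are measures $\mu,\sigma_n,\mu_n\in\mathcal P$, with $\mu$ supported in $\mathrm{cl}_XW_0$ and $\sigma_n$ supported in $P_n\subseteq W_0$, such that*
$$\mu(M)=\iint\nu_n(p^{-1}Mt^{-1})\,d\mu_{n+1}(t)\,d\sigma_n(p)\tag{4.2}$$
*for every $n$ and every universally measurable $M$.*

*Proof.* (a) By symmetry and (A2), $K$ is a subgroup. We have $\mathrm{cl}_XW_{n+1}\subseteq W_{n+1}^2\subseteq W_n$, and (A1) gives $\bigcap_n\mathrm{cl}_ZW_n\subseteq X$. Hence $K=\bigcap_n\mathrm{cl}_ZW_n$ is compact.

If $x\notin KD$, then the compact set $xD^{-1}$ misses $K$. It therefore misses some $\mathrm{cl}_ZW_n$, and $x\notin W_nD$. The other inclusion is clear.

(b) The sets $P_n$ increase, and the sets $P_nW_n$ decrease by (A2). So $P_m\subseteq P_nW_n$ for all $m,n$; in particular $P_m\subseteq W_0$. By (A1),
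$$C=\bigcap_n\mathrm{cl}_Z(P_nW_n)$$
is a compact subset of $\mathrm{cl}_XW_0$ containing every $P_m$.

For $m\ge n$, the measure $\nu_n*\cdots*\nu_m$ is supported in $S_n\cdots S_m\subseteq P_{m+1}\subseteq C$. Let $\mu_n$ be its weak\* limit in $m$, along a fixed free ultrafilter, in the compact space of Radon probability measures on $C$. Put
$$\mu=\mu_0,\qquad \sigma_0=\delta_e,\qquad \sigma_{n+1}=\sigma_n*\nu_n.$$

For $\tau\in\mathcal P$ and bounded continuous $\psi:X\to\mathbb R$, the function $t\mapsto\int\psi(xt)\,d\tau(x)$ is bounded and continuous. So left convolution by $\tau$ commutes with these limits. This gives $\mu=\sigma_n*\nu_n*\mu_{n+1}$, and (4.2) follows from (4.1). ∎

We call $\mu$ a *random product* of the $\nu_n$. The next lemma is well known for Polish groups.

**Lemma 6.** *Countable unions of Haar null subsets of $X$ are Haar null. The Christensen measurable sets form a σ-algebra.*

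*Proof.* Let $N_n$ be universally measurable Haar null sets. Build an admissible sequence such that $S_n$ contains the support of a witness $\nu_n\in\mathcal P$ for $N_n$. By (4.2), a random product $\mu$ satisfies $\mu(aN_nb)=0$ for all $a,b,n$. So $\mu$ is a witness for $\bigcup_nN_n$.

It follows that Christensen measurable sets are closed under countable unions. For complements, let $M\subseteq E\subseteq M\cup N$, with $M,N$ universally measurable and $N$ Haar null. Then $X\setminus E$ is the union of $X\setminus(M\cup N)$ and a subset of $N$. ∎

**Lemma 7.** *Let $Q\subseteq X$. If $FQE$ is a neighbourhood for some finite $F,E\subseteq X$, then $Q^{-1}QE'$ is a neighbourhood for some finite $E'\subseteq X$.*

*Proof.* Choose such $F,E$ with $|F|$ minimal, and an open neighbourhood $W\subseteq FQE$. Fix $u\in F$ and put $F'=F\setminus\{u\}$.

Suppose the conclusion fails. For each $b\in E$, the set $Q^{-1}QEb^{-1}$ does not contain the neighbourhood $bWb^{-1}$. So there is $x_b\in W$ with $bx_b\notin Q^{-1}QE$. Then $uQbx_b$ misses $uQE$, so $uQbx_b\cap W\subseteq F'QE$. Equivalently,
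$$uQb\cap Wx_b^{-1}\subseteq F'QEx_b^{-1}.$$
It follows that
$$W\cap\bigcap_{b\in E}Wx_b^{-1}\ \subseteq\ F'Q\Big(E\cup\bigcup_{b\in E}Ex_b^{-1}\Big).$$
The left side is a neighbourhood, contradicting the minimality of $|F|$. ∎

## 5. Proof of Theorem B

Let $h:X\to Y$ be a weakly Christensen measurable homomorphism.

**Step 1.** *For every neighbourhood $U$ in $Y$ there is a finite $E\subseteq X$ such that $h^{-1}(U)E$ is a neighbourhood in $X$.*

Suppose this fails for $U$. Choose a symmetric neighbourhood $V$ with $V^2\subseteq U$, and put $Q=h^{-1}(V)$. By Lemma 7, no set $FQE$ with $F,E$ finite is a neighbourhood.

We build an admissible sequence with $|S_n|=n+1$. At stage $n$, let $F_n$ be the finite set of products of $n+1$ elements of $P_n\cup P_n^{-1}$. After choosing $W_n$, put $s_0=e$ and successively choose
$$s_j\in W_n\setminus F_n^{-1}QF_n\{s_0,\dots,s_{j-1}\}\qquad(1\le j\le n).$$
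These points are distinct, since $e\in F_n^{-1}QF_n$. Let $S_n=\{s_0,\dots,s_n\}$. As $Q$ is symmetric,
$$u\,s\,s'^{-1}u^{-1}\notin Q\qquad\text{for }u\in F_n\text{ and distinct }s,s'\in S_n.\tag{5.1}$$
Let $\nu_n$ be the uniform measure on $S_n$, and let $\mu$ be a random product of the $\nu_n$.

The set $\Gamma=\bigcup_nF_n$ is a countable subgroup containing every $S_n$. Apply Lemma 2 to $h(\Gamma)$ and $V$, and take the preimage under $h$. This gives a Christensen measurable set $B$ with
$$\Gamma B=X,\qquad BB^{-1}\cap\Gamma\subseteq Q.$$
Choose universally measurable sets $M,N$ with $M\subseteq B\subseteq M\cup N$ and $N$ Haar null. Let $\nu\in\mathcal P$ be a witness for $N$.

Fix $\gamma\in\Gamma$ and $b\in X$. For all large $n$ we have $\gamma^{-1}P_n\subseteq F_n$. Take such an $n$, together with $p\in P_n$ and $t\in X$. If $s,s'\in S_n$ and both $pst$ and $ps't$ lie in $\gamma Mb$, then
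$$(\gamma^{-1}p)\,s\,s'^{-1}(\gamma^{-1}p)^{-1}\in MM^{-1}\cap\Gamma\subseteq Q.$$
By (5.1), $s=s'$. Thus (4.2) gives $\mu(\gamma Mb)\le1/(n+1)$ for all large $n$, so $\mu(\gamma Mb)=0$.

The two formulas in (4.1) now show that $\mu*\nu$ vanishes on $\gamma M$ and on $\gamma N$ for every $\gamma\in\Gamma$. These countably many sets cover $X$, a contradiction.

**Step 2.** *For every neighbourhood $V$ in $Y$ there is a neighbourhood $W$ in $X$ with the following property: for every $\mu\in\mathcal P$ supported in $W$, there is a compact set $D$ with $\mu(D)>0$ and $h(DD^{-1})\subseteq V$.*

Choose a cozero neighbourhood $V_1$ with $V_1V_1^{-1}\subseteq V$. Choose universally measurable sets $M,N$ with
$$M\subseteq h^{-1}(V_1)\subseteq M\cup N$$
and $N$ Haar null. By Step 1, there are a finite set $E$ and an open neighbourhood $W$ with $W^2\subseteq(M\cup N)E$. Let $\nu\in\mathcal P$ be a witness for $N$ supported in $W$.

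If $\mu\in\mathcal P$ is supported in $W$, then $\mu*\nu$ is supported in $W^2$ and vanishes on $NE$. So $(\mu*\nu)(Mx)>0$ for some $x\in E$. By (4.1), $\mu(Mb)>0$ for some $b\in X$. Take a compact $D\subseteq Mb$ with $\mu(D)>0$. Then $h(DD^{-1})\subseteq h(MM^{-1})\subseteq V$.

**Step 3.** *The homomorphism $h$ is continuous.*

Suppose that $U$ is a neighbourhood in $Y$ and that $h^{-1}(U)$ is not a neighbourhood in $X$. Choose a symmetric neighbourhood $V_0$ with $V_0^3\subseteq U$. By Step 1, $h^{-1}(V_0)E$ is a neighbourhood for some finite $E$. Choose a neighbourhood $V$ with $h(x)V^3h(x)^{-1}\subseteq V_0$ for all $x\in E$.

Let $W\subseteq h^{-1}(V_0)E$ be a closed symmetric neighbourhood small enough to have the property in Step 2 for $V$. Then
$$h(w)V^3h(w)^{-1}\subseteq U\qquad\text{for all }w\in W.\tag{5.2}$$

First take an admissible sequence $(W_n',\{e\})$ with $W_0'\subseteq W$. By Lemma 5(a), $K'=\bigcap_nW_n'$ is a compact subgroup contained in $W$. Apply Step 2 to its Haar probability measure, and then apply the Steinhaus–Weil theorem in $K'$. This gives a neighbourhood $O$ in $X$ with $h(O\cap K')\subseteq V$.

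Since $h^{-1}(U)$ is not a neighbourhood, we can build an admissible sequence $(W_n,S_n)$ with
$$W_n\subseteq W_n'\cap O,\qquad S_n=\{e,g_n\},\qquad h(g_n)\notin U.$$
The compact subgroup $K=\bigcap_nW_n$ lies in $O\cap K'$, so $h(K)\subseteq V$.

Let $\nu_n$ be the uniform measure on $S_n$, and let $\mu$ be a random product of the $\nu_n$. It is supported in $W$. By Step 2, there is a compact $D$ with $\mu(D)>0$ and $h(DD^{-1})\subseteq V$. Put $H=KD$. Then $H$ is compact, $KH=H$, $\mu(H)>0$, and $h(HH^{-1})\subseteq V^3$. By Lemma 5(a), the open sets $W_nH$ decrease to $H$. Fix $n\ge1$ with
$$\mu(W_{n-1}H)<2\mu(H).\tag{5.3}$$

Let $p\in P_n$ and $t\in X$. The points $pt$ and $pg_nt$ cannot both lie in $H$. Otherwise $h(pg_np^{-1})\in V^3$, and (5.2) with $w=p^{-1}\in W$ would give $h(g_n)\in U$.

If one of the two points lies in $H$, then both lie in $W_{n-1}H$, because $pg_np^{-1}\in W_{n-1}=W_{n-1}^{-1}$ by (A2). Therefore
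$$\nu_n(p^{-1}W_{n-1}Ht^{-1})\ge2\,\nu_n(p^{-1}Ht^{-1}).$$
Integrating by (4.2) gives $\mu(W_{n-1}H)\ge2\mu(H)$. This contradicts (5.3), and Theorem B is proved. ∎

**Remark.** Unlike Theorem A, Theorem B does not extend to all Baire groups, even for universally measurable homomorphisms. Give $(\mathbb Z/2\mathbb Z)^{\omega_1}$ the group topology whose basic open sets fix countably many coordinates. This group is not discrete. It is Baire, since decreasing sequences of basic open sets have nonempty intersection. Its countable subsets are closed and discrete, so its compact subsets are finite. Every Radon probability measure is therefore concentrated on a countable set, and every subset is universally measurable. The identity map to the discrete group is universally measurable and discontinuous.

## References

1. T. Banakh, *Automatic continuity of measurable homomorphisms on Čech-complete topological groups*, arXiv:2206.02481 (2022).
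2. A. Arhangel'skii, M. Tkachenko, *Topological Groups and Related Structures*, Atlantis Press/World Scientific, 2008.
3. J. Brzdęk, *Continuity of measurable homomorphisms*, Bull. Aust. Math. Soc. 78 (2008), 171–176.
4. J. P. R. Christensen, *On sets of Haar measure zero in abelian Polish groups*, Israel J. Math. 13 (1972), 255–260; and *Borel structures in groups and semigroups*, Math. Scand. 28 (1971), 124–128.
5. P. Fischer, Z. Słodkowski, *Christensen zero sets and measurable convex functions*, Proc. Amer. Math. Soc. 79 (1980), 449–453.
6. G. B. Folland, *Real Analysis*, 2nd ed., Wiley, 1999.
7. R. Frankiewicz, K. Kunen, *Solution of Kuratowski's problem on function having the Baire property, I*, Fund. Math. 128 (1987), 171–180.
8. A. Kleppner, *Measurable homomorphisms of locally compact groups*, Proc. Amer. Math. Soc. 106 (1989), 391–395; correction, 111 (1991), 1199–1200.
9. S. Kusiński, *Connections between Kuratowski partitions of Baire spaces, measurable cardinals and precipitous ideals*, arXiv:2205.12653 (2022).
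10. Y. Kuznetsova, *On continuity of measurable group representations and homomorphisms*, Studia Math. 210 (2012), 197–208.
11. D. Montgomery, *Non-separable metric spaces*, Fund. Math. 25 (1935), 527–533.
12. D. Noll, *Souslin measurable homomorphisms of topological groups*, Arch. Math. 59 (1992), 294–301.
13. B. J. Pettis, *On continuity and openness of homomorphisms in topological groups*, Ann. of Math. 52 (1950), 293–308.
14. C. Rosendal, *Continuity of universally measurable homomorphisms*, Forum Math. Pi 7 (2019), e5.
15. C. Rosendal, L. C. Suarez, *Aspects of automatic continuity*, arXiv:2406.12143 (2024).
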